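\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Sp}{\mathbf{S}_p}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\spn}[1]{\langle #1\rangle}
\setlist{nolistsep}

\title{Sharp supersaturation and maximum general position sets\\ in a random subset of $\F_q^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\alpha(\F_q^d,p)$ for the size of a largest general position subset of a $p$-random subset of $\F_q^d$. Chen, Nie, Yu and Zhang showed that it has order $pq$ for $p\ge Cq^{-1+1/d}\log^2q$, by proving balanced supersaturation for sets of at least $Cq$ points. We lower $Cq$ to the optimal $(1+\eps)q$, unless $q$ and $d\ge4$ are both even. With the same exception, we deduce that $\alpha(\F_q^d,p)=(1+o(1))pq$ for $p=\omega(q^{-1+1/d}\log^2q)$, and we prove their conjecture on the number of general position sets of a given size. For prime $q$ we determine $\alpha(\F_q^d,p)$ exactly in this range: asymptotically almost surely, every largest general position subset lies on a normal rational curve.
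\end{abstract}

\section{Introduction}

Fix an integer $d\ge2$ and let $q$ be a large prime power. A subset of $\F_q^d$ is in \emph{general position} if any $d+1$ or fewer of its points are affinely independent. A $(d+1)$-set is \emph{coplanar} if it lies in a hyperplane. The basic general position set is the moment curve $\{(t,t^2,\dots,t^d)\}$, an example due to Erd\H{o}s~\cite{Roth}. More generally, a \emph{normal rational curve} is the image of $\{(s^d:s^{d-1}t:\dots:t^d)\}$ under a projective transformation of $\PG(d,q)$. It has $q+O(1)$ points in $\F_q^d$, and they are in general position.

Let $\Sp$ contain each point of $\F_q^d$ independently with probability $p$, and let $\alpha(\F_q^d,p)$ be the largest size of a general position subset of $\Sp$. Let $N(q,d,k)$ count the general position $k$-sets in $\F_q^d$. For $d=2$ these quantities were studied by Roche-Newton and Warren~\cite{RW}, Bhowmick and Roche-Newton~\cite{BR}, and Chen, Liu, Nie and Zeng~\cite{CLNZ}, who determined $\alpha$ up to polylogarithmic factors. Balogh and Luo~\cite{BL} did the same for $d=3$, and reduced the general case to a balanced supersaturation conjecture.

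Chen, Nie, Yu and Zhang~\cite{CNYZ} proved that conjecture. They showed that any $n\ge Cq$ points carry a family of $\Omega(n^{d+1}/q)$ coplanar $(d+1)$-sets with $\Delta_j=O(n^{d+1-j}q^{-(d+1-j)/d})$ for all $j$. Here $\Delta_j$ is the largest number of members containing a common $j$-set. It follows that asymptotically almost surely (a.a.s.)
\[
\alpha(\F_q^d,p)=\Theta(pq)\qquad\text{for }p\ge Cq^{-1+1/d}\log^2q .
\]

The unspecified constant in $n\ge Cq$ hides both the leading constant of $\alpha$ and the shape of the extremal sets. It also stands in the way of the conjecture in~\cite{CNYZ} that $N(q,d,k)=\binom{(1+o(1))q}{k}$ for $d\ge3$ and $k\ge q^{1/d+o(1)}$. This formula was known for $k\ge q^{d/(d+1)}\log^3q$ by~\cite{CLNZ}, and for $d=2$ and $k=\omega(q^{1/2}\log^{3/2}q)$ by Nenadov~\cite{Nen}.

We find the true threshold for balanced supersaturation and, over prime fields, the obstruction at that threshold. Call $q$ \emph{admissible} unless $q$ is even and $d$ is an even integer at least $4$.

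\begin{theorem}\label{main}
For every $d\ge2$ and $\eps,\gamma>0$ there are $C,\delta>0$ such that the following holds for all large $q$. Let $X\subseteq\F_q^d$ have $n$ points, and assume one of the following:
\begin{enumerate}[label=\rm(\alph*)]
\item $n\ge Cq$;
\item $q$ is admissible and $n\ge(1+\eps)q$;
\item $q$ is prime, $n\ge(1-\delta)q$, and $|X\setminus\Gamma|>\eps q$ for every normal rational curve $\Gamma$.
\end{enumerate}
Then there is a family $\cS$ of coplanar $(d+1)$-subsets of $X$ with
\[
|\cS|\ge\frac{n^{d+1}}{Cq},\qquad \Delta_1(\cS)\le\frac{Cn^d}{q},\qquad
\Delta_j(\cS)\le\frac{Cn^{d+1-j}}{q^{1-\gamma}}\quad(2\le j\le d).
\]
\end{theorem}

Case (a) with $\gamma=1/d$ already contains the theorem of~\cite{CNYZ}. The moment curve shows that (b) is sharp. By averaging, the codegree bounds are optimal up to the factor $q^\gamma$.

\begin{theorem}\label{random}
Fix $d\ge2$.
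\begin{enumerate}[label=\rm(\roman*)]
\item If $q\to\infty$ through admissible values and $p=\omega(q^{-1+1/d}\log^2q)$, then a.a.s.\ $\alpha(\F_q^d,p)=(1+o(1))pq$.
\item There is $C=C(d)$ such that if $q\to\infty$ through primes and $p\ge Cq^{-1+1/d}\log^2q$, then a.a.s.\ every largest general position subset of $\Sp$ lies on a normal rational curve. Thus $\alpha(\F_q^d,p)=\max_\Gamma|\Sp\cap\Gamma|$. If moreover $(1-p)q=\omega(\log q)$, then a.a.s.
\[
\alpha(\F_q^d,p)=pq+(1+o(1))\sqrt{2(d^2+2d-3)\,p(1-p)\,q\log q}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{count}
Fix $d\ge2$. If $q\to\infty$ through admissible values, $k=\omega(q^{1/d}\log^2q)$ and $k\le q$, then $N(q,d,k)=\binom{(1+o(1))q}{k}$.
\end{theorem}

So the conjecture of~\cite{CNYZ} holds whenever $d$ or $q$ is odd. For the remaining pairs we obtain Theorems~\ref{random}(i) and~\ref{count} only with $q^{1/(d-1)}$ in place of $q^{1/d}$. The range of $p$ in Theorem~\ref{random} is optimal up to the factor $\log^2q$, which we do not remove.

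When typical hyperplanes contain many points of $X$, we use a version of the substitution method of~\cite{CNYZ}, which builds on~\cite{BL}. The main new difficulty is the case in which they contain boundedly many. There we prove a counting analogue of the general position lemma for projective curves (see~\cite{Rat,Kad}), by gluing circuits together. Case (c) also needs a form of Voloch's theorem~\cite{Vol} on large arcs that tolerates some collinear triples. We prove it with Segre's lemma of tangents~\cite{Seg} and Voloch's argument; the lemma of tangents has been applied to sets other than arcs before, for example in~\cite{BC}. The passage from stability to an exact result follows the usual pattern for random Tur\'an theorems, as in~\cite{DK}.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{pre} fixes notation and lists the tools, and Section~\ref{outline} describes the strategy. Sections~\ref{heavy} and~\ref{light} treat the ``heavy'' and ``light'' cases. Section~\ref{prime} identifies the exceptional sets over prime fields. Theorem~\ref{main} is proved in Section~\ref{proofmain}, and the other two theorems in Section~\ref{apps}. Section~\ref{remarks} discusses the hypotheses and what remains open.

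\section{Preliminary}\label{pre}

\subsection{Notation}

We regard $\F_q^d$ as a subset of $\PG(d,q)$ and represent points by vectors of $\F_q^{d+1}$. The \emph{rank} of a set is the dimension of its linear span $\spn{\cdot}$, so hyperplanes have rank $d$. A \emph{relation} on a set is the coefficient vector of a linear dependence. A \emph{circuit} is a minimal dependent set; a circuit of rank $s$ has $s+1$ points. Logarithms are natural.

In Sections~\ref{pre}--\ref{proofmain}, $X=X_q$ is a sequence of point sets with $q\to\infty$ and $n=|X|\ge q/2$. Asymptotic notation refers to this sequence, and we pass to subsequences freely. A set $N\subseteq X^s$ is \emph{null} if $|N|=o(n^s)$. A sequence of nonnegative random variables is \emph{tight} if for each $\eta>0$ there is a constant $K$ that they exceed with probability at most $\eta$.

For a tuple $\bx$ put $[\bx]=X\cap\spn{\bx}$. Let $h=|[\bx]|$ for a uniformly random $\bx\in X^d$. A $d$-tuple is \emph{clean} if it is independent and $[\bx]$ consists of its entries only. We call $X$ a \emph{near-arc} if the $d$-tuples that are not clean form a null set.

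A random $(d+1)$-tuple of distinct points of $X$, always lying in a hyperplane, is \emph{$\gamma$-balanced} if
\begin{enumerate}[label=(B\arabic*)]
\item each entry takes each value with probability $O(1/n)$;
\item any $d$ entries take each value with probability $O(q^\gamma n^{-d})$;
\item the whole tuple takes each value with probability $O(qn^{-d-1})$.
\end{enumerate}
If $\Omega(n^{d+1})$ tuples in $X^{d+1}$ are dependent, then a uniformly random dependent tuple with distinct entries is $0$-balanced. In Sections~\ref{heavy} and~\ref{light} we therefore assume that
\begin{equation}\label{nondeg}
\text{the dependent tuples in $X^{d+1}$ form a null set.}
\end{equation}
This implies that every hyperplane contains $o(n)$ points of $X$. Near-arcs always satisfy~\eqref{nondeg}.

\subsection{Basic properties and tools}

\begin{lemma}\label{elim}
Let $A$ be a set of rank $|A|-2$ and let $Y\subseteq A$ be a circuit. If a nonzero relation on $A$ vanishes at a point of $Y$, then its support is a circuit.
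\end{lemma}
\begin{proof}
The relations on $A$ form a $2$-dimensional space. Those vanishing at the given point form a proper subspace, so they are all proportional. Hence no nonzero relation has smaller support.
\end{proof}

\begin{lemma}\label{pencil}
Under \eqref{nondeg}, $\Pr[h\ge n/(4q)]\ge1/2$ for large $q$. In particular $n=O(q)$ if $h$ is tight. A near-arc has $n\le(1+o(1))q$.
\end{lemma}
\begin{proof}
Any $d-1$ independent points lie on exactly $q+1$ hyperplanes, which cover $X$. Those with fewer than $n/(4q)$ points of $X$ cover at most $n/3$ points, and the first assertion follows. In a near-arc some $(d-1)$-tuple has $(1-o(1))n$ clean extensions, and these span distinct hyperplanes.
\end{proof}

Besides the Chernoff bound we use the following results. The container method is due to Balogh, Morris and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST}.

\begin{lemma}[{\cite[Proposition 3.1]{BMS}}]\label{container}
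For all $k,c$ there is $\beta>0$ with the following property. Let $\tau\in(0,1)$, and let $\cH$ be a nonempty $k$-graph on $n$ vertices with $\Delta_j(\cH)\le c\tau^{j-1}|\cH|/n$ for $1\le j\le k$. Then there are at most $(n+1)^{k\tau n}$ sets, each of size at most $(1-\beta)n+k\tau n$, such that every independent set of $\cH$ lies in one of them.
\end{lemma}

\begin{lemma}[Janson's inequality {\cite[Theorem 2.14]{JLR}}]\label{janson}
A $p$-random vertex set contains no edge of a $k$-graph $\cH$ with probability at most $\exp(-\mu^2/(2\bar\Delta))$. Here $\mu=p^k|\cH|$, and $\bar\Delta$ is the sum of $p^{|E\cup E'|}$ over ordered pairs of intersecting edges, equal pairs included.
\end{lemma}

At a branch of an irreducible plane curve other than a line, all lines through the centre but one have the same intersection number $j_1$. The remaining line, the tangent, has intersection number $j_2>j_1$.

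\begin{lemma}[St\"ohr--Voloch~\cite{SV}; see also~\cite{Vol}]\label{sv}
Let $q$ be prime, and let $Z$ be an irreducible plane curve over $\overline{\F}_q$ of degree $k$, where $2\le k<q/2$.
\begin{enumerate}[label=\rm(\roman*)]
\item The sum of $j_1+j_2-3$ over all branches of $Z$ is at most $3k^2$.
\item If $k\ge3$ and $Z$ is defined over $\F_q$, then $Z$ has at most $\frac25kq+O(k^2)$ smooth rational points. The implied constant is absolute.
\end{enumerate}
\end{lemma}

Part (i) bounds the degree of the ramification divisor for lines, and (ii) is the St\"ohr--Voloch bound for conics.

Finally, any $d+3$ points in general position lie on exactly one normal rational curve~\cite[Theorem 1.18]{Har}. So two such curves share at most $d+2$ points, and double counting shows that there are $(1+o(1))q^{d^2+2d-3}$ of them.

\section{Proof outline}\label{outline}

We show that $X$ either carries a balanced tuple or is a near-arc. A balanced tuple gives the family $\cS$ by sampling. A near-arc has at most $(1+o(1))q$ points. Over a prime field, a near-arc of that size lies almost entirely on a normal rational curve.

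\medskip
\noindent\textbf{The ``heavy'' case: $h$ is not tight.}
At the least rank where many flats are large, their points are well spread. We take a random basis of a hyperplane and resample its entries inside a chain of such flats. The first entry of the old basis then forms a circuit with the new basis.

\medskip
\noindent\textbf{The ``light'' case: $h$ is tight.}
Flats are now too small for resampling. If $X$ is not a near-arc, it has many circuits of some least rank $j\le d$, and we need many of rank exactly $d$. We glue two circuits along a common set and eliminate one point. Other coefficients may cancel at the same time. However, the minimality of $j$ forbids three simultaneous cancellations, so gluing along a set of odd size always works. This reaches rank $d$ unless $j$ is odd and $d$ is even.

In that last case we must raise the rank by one. If this is impossible, cancellations always come in pairs. We use the pairing to construct arbitrarily many linearly independent polynomials of bounded degree in boundedly many variables. The independence needs only $2\ne0$.

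\section{The ``heavy'' case}\label{heavy}

\begin{proposition}\label{heavyprop}
Assume \eqref{nondeg} and let $\gamma>0$. If $h$ is not tight, then some subsequence carries a $\gamma$-balanced tuple.
\end{proposition}
\begin{proof}
Along a subsequence, $\Pr[h\ge\omega]=\Omega(1)$ for some $\omega\to\infty$. Put $\theta_0=\max\{\omega,n/(4q)\}$. By Lemma~\ref{pencil}, $\Pr[h\ge\theta_0]=\Omega(1)$. As $h\le q^d$, there is a largest integer $a\ge0$ for which $\Pr[h\ge\theta_0q^{a\gamma}]$ does not tend to zero. Put $\theta=\theta_0q^{a\gamma}$. Along a further subsequence,
\[
\theta\to\infty,\qquad\theta\ge n/(4q),\qquad\Pr[h\ge\theta]=\Omega(1),\qquad\Pr[h\ge\theta q^\gamma]=o(1).
\]

Let $j$ be least such that, for some constant $c>0$, the independent $j$-tuples with $|[\bx]|\ge c\theta$ are not null. Then $2\le j\le d$, and we may assume that there are $\Omega(n^j)$ such tuples. Call a flat $F$ of rank $j$ \emph{rich} if $|X\cap F|\ge c\theta$. Call it \emph{spread} if each proper subflat contains at most $|X\cap F|/(2d)$ points of $X$.

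\begin{claim}
The $j$-tuples spanning a flat that is rich but not spread form a null set.
\end{claim}
\begin{proof}[Proof of claim]
Let $F$ be such a flat. Put $f=|X\cap F|$, and let $b(F)$ count its ordered bases in $X$. Choose a proper subflat $E$, of least rank $e$, with $|X\cap E|>(2d)^{e-j}f$. Each proper subflat of $E$ has at most $|X\cap E|/(2d)$ points of $X$. Choosing points one at a time, we find at least $|X\cap E|^e/2=\Omega(f^e)$ ordered bases of $E$.

Given a basis of $E$ and a basis of $F$, extend the former to a basis of $F$ by $j-e$ entries of the latter. Each outcome arises from at most $j!f^e$ pairs. So $\Omega(b(F))$ bases of $F$ begin with $e$ points whose span contains $\Omega(\theta)$ points of $X$. Sum over $F$. Since $e<j$, the minimality of $j$ gives $\sum_Fb(F)=o(n^j)$.
\end{proof}

Thus $\Omega(n^j)$ sets of size $j$ span a rich spread flat. Repeatedly delete all such sets through any $(j-1)$-set that lies in fewer than $\eta n$ of them, where $\eta>0$ is a small constant. At most $\eta n^j$ sets are deleted. Put $r=d-j+1$. Extending greedily, we find $\Omega(n^d)$ tuples $\bx\in X^d$ for which all the flats
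\[
F_s=\spn{x_s,\dots,x_{s+j-1}}\qquad(1\le s\le r)
\]
are rich and spread. Discard the null set of tuples that are dependent or have $|[\bx]|\ge\theta q^\gamma$. Let $\bx$ be uniform among the rest.

For $s=1,\dots,r$ we replace $x_s$ by a random point $x_s'\in X\cap F_s$. We keep the property that
\[
B_s=(x_1',\dots,x_s',x_{s+1},\dots,x_d)
\]
is a basis of $\spn{\bx}$ in which the first $s+j-1$ coordinates of $x_1$ are nonzero. Let $a_1,\dots,a_d$ be the coordinates of $x_1$ in $B_{s-1}$, where $B_0=\bx$. Then $a_1,\dots,a_s\ne0$, because $j\ge2$. Write a candidate as $x_s'=\sum_{i=s}^{s+j-1}b_ix_i$. The property holds provided that
\[
b_s\ne0\qquad\text{and}\qquad a_ib_s-a_sb_i\ne0\quad(s<i\le s+j-1).
\]
These conditions exclude $j$ proper subflats of $F_s$, hence at most half of $X\cap F_s$. Choose $x_s'$ uniformly from the remaining points. At the end, $(x_1,B_r)$ is a circuit of rank $d$.

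Each choice of $x_s'$ has conditional probability at most $2/|X\cap F_s|$. Also $B_s$ determines $F_s$, and then $B_{s-1}$ has at most $|X\cap F_s|$ possible values. So the largest probability of a value of $B_s$ at most doubles at each step, and it stays $O(n^{-d})$. This gives (B1).

The pair $(x_1,B_1)$ determines $\bx$ and $x_1'$, so it takes each value with probability $O(n^{-d}/\theta)$. The same doubling argument gives this bound for $(x_1,B_r)$, which proves (B3). Any $d$ entries of the circuit span $\spn{\bx}$ and leave at most $\theta q^\gamma$ choices for the last entry. This proves (B2).
\end{proof}

\section{The ``light'' case}\label{light}

Throughout this section we assume that \eqref{nondeg} holds and that $h$ is tight. In particular $n=O(q)$.

\begin{proposition}\label{lightprop}
If every $q$ is admissible, then some subsequence is a near-arc or carries a $0$-balanced tuple.
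\end{proposition}

\subsection{Generic flats}

For $s\le d$, call a random $s$-tuple \emph{generic} if it a.a.s.\ avoids each null set. A random flat is \emph{generic} if it is spanned by a generic tuple, and a random circuit in $X$ is \emph{generic} if its span is. Genericity survives conditioning on an event of probability $\Omega(1)$. We may therefore ignore events of probability $o(1)$ in constructions.

\begin{lemma}\label{generic}
Let $\bx$ be a generic $s$-tuple.
\begin{enumerate}[label=\rm(G\arabic*)]
\item The tuple $\bx$ is a.a.s.\ independent, and $|[\bx]|$ is tight.
\item Every random independent $t$-tuple with entries in $[\bx]$ is generic.
\item If $s+t\le d$ and $\mathbf w\in X^t$ takes each value with conditional probability $O(n^{-t})$ given $\bx$, then $(\bx,\mathbf w)$ is generic.
\end{enumerate}
\end{lemma}
\begin{proof}
The dependent tuples are null. Since $h$ is tight, so are the tuples with $|[\bx]|>K$ whenever $K\to\infty$. This gives (G1).

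For (G2), let $N\subseteq X^t$ be null and fix $K$. At most $|N|n^{s-t}$ flats of rank $s$ are spanned by points of $X$ and contain an independent member of $N$. Those with at most $K$ points of $X$ are spanned by at most $K^s|N|n^{s-t}=o(n^s)$ tuples. Now let $K$ grow and use (G1).

For (G3), let $N\subseteq X^{s+t}$ have density $\xi=o(1)$. The $s$-tuples with more than $\sqrt\xi\,n^t$ extensions in $N$ form a null set, and the assertion follows.
\end{proof}

For each $t\le d$, consider the independent $t$-tuples $\bx$ for which $[\bx]$ contains a circuit of rank $t$. Pass to a subsequence on which their density in $X^t$ converges, and say that rank $t$ \emph{occurs} if the limit is positive. We use two consequences.
\begin{itemize}
\item If rank $t$ does not occur, then by (G2) a generic flat a.a.s.\ contains no circuit of $X$ of rank $t$.
\item If rank $t$ occurs, then by tightness there is a constant $K$ such that $\Omega(n^t)$ circuits of rank $t$ span flats with at most $K$ points of $X$.
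\end{itemize}

If no rank occurs, then $X$ is a near-arc. So let $j\ge2$ be the least rank that occurs, and let $\cY$ be a family of $\Omega(n^j)$ circuits as in the second item. Every $j$-set lies in at most $K$ members of $\cY$, so a uniformly random member is generic.

By repeated deletion we may assume that, for $1\le t<j$, each $t$-subset of a member lies in at least $\eta n^{j-t}$ members. Here $\eta>0$ is a constant, and the deletion costs at most $j\eta n^j$ members. Consequently:
\begin{equation}\label{fresh}
\parbox{0.85\textwidth}{If $I$ is a $t$-subset of a member and $Y$ is uniform among the members containing $I$, then a random $(j-t)$-tuple of distinct points of $Y\setminus I$ takes each value with probability $O(n^{-(j-t)})$.}
\end{equation}

\subsection{Gluing along an odd set}

Let $i$ be the largest odd integer less than $j$. Call a circuit \emph{extendable} if it shares at least $i$ points with a member of $\cY$.

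\begin{lemma}\label{glue}
Suppose there is a generic extendable circuit $Z$ of rank $s\ge j$, and $s+j-i\le d$. Then there is a generic extendable circuit of rank $s+j-i$.
\end{lemma}
\begin{proof}
Choose an $i$-set $I\subseteq Z$ lying in a member of $\cY$, and let $Y$ be uniform among the members containing $I$. By \eqref{fresh} and (G3), $Z\cup Y$ spans a generic flat of rank $s+j-i$. Since $Y$ is a circuit, a.a.s.\ no point of $Y\setminus I$ lies in $\spn Z$. Then $Y\cap Z=I$ and $|Z\cup Y|=s+j-i+2$.

Let $a$ and $b$ be the relations on $Z$ and $Y$. By Lemma~\ref{elim}, $(Z\cup Y)\setminus T$ is a circuit for each level set $T$ of the function $x\mapsto a_x/b_x$ on $I$. If some $T$ is a singleton, this circuit has rank $s+j-i$. It is generic by (G2), and it contains $j$ points of $Y$, so it is extendable. As $i$ is odd, it suffices to show that a.a.s.\ no level set has three or more points.

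Suppose that this fails. If $i=j-1$, put $E=I$. Otherwise $i=j-2$, and we form $E$ by adding to $I$ a random point of $Y\setminus I$. Given $Z$, $I$ and $E$, the circuit $Y$ is uniform among the members containing $E$. Let $Y'$ be a conditionally independent copy, with relation $b'$. The set $I$ has boundedly many triples. So by Cauchy--Schwarz, with probability bounded away from zero on a subsequence, $a/b$ and $a/b'$ are both constant on one triple. Then $b/b'$ is constant on that triple.

By \eqref{fresh}, (G2) and (G3), $Y\cup Y'$ spans a generic flat of rank $j+1$, and a.a.s.\ it has $j+3$ points. By Lemma~\ref{elim} it contains a circuit with at most $j$ points. This contradicts the minimality of $j$.
\end{proof}

\subsection{Changing the parity}

\begin{lemma}\label{parity}
If $q$ and $j$ are odd and $j<d$, then along some subsequence there is a generic extendable circuit of rank $j+1$.
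\end{lemma}
\begin{proof}
Suppose not. For an ordered circuit $Y=(y_0,\dots,y_j)$, choose representing vectors $v_0,\dots,v_j$ with $\sum v_a=0$. A vector $z\in\spn Y$ can be written as $\sum\zeta_av_a$, uniquely up to adding a constant to all the $\zeta_a$. The \emph{pattern} of $z$ is the partition of $\{0,\dots,j\}$ into the level sets of $\zeta$.

Suppose that $w,u\notin\spn Y$ are distinct and the line $wu$ meets $\spn Y$ in $z$. By Lemma~\ref{elim}, for each class $T$ of the pattern of $z$,
\begin{equation}\label{swap}
\{y_a:a\notin T\}\cup\{w,u\}\ \text{ is a circuit of rank }j+2-|T|.
\end{equation}
We apply this in the following form.
\begin{itemize}
\item[(P)] Let $Y$ be a generic circuit of rank $j$. Let $w,u\in X$ be distinct random points, where $w$ takes each value with conditional probability $O(1/n)$ given $Y$. Suppose that the line $wu$ contains a point $z\in\spn Y$ other than $u$. Then a.a.s.\ $w,u\notin\spn Y$ and the pattern of $z$ has no class of size at least $3$. If $Y\in\cY$, then a.a.s.\ the pattern is a perfect matching.
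\end{itemize}
Indeed, $\spn{Y,w}$ is a generic flat of rank $j+1$ by (G3), and a.a.s.\ it contains $u$. By \eqref{swap}, a class of size at least $3$ gives a circuit of rank less than $j$. If $Y\in\cY$, a singleton class gives an extendable circuit of rank $j+1$. Neither event can have probability bounded away from zero on a subsequence.

\medskip
\textbf{Step 1: two matchings.}
For a perfect matching $P$ of $\{0,\dots,j\}$ put
\[
L_P(Y)=\spn{v_a+v_b:ab\in P}.
\]
This subspace consists of the vectors whose coordinates are constant on each pair of $P$. Its generators sum to zero, so any one of them may be omitted. Say that $w\in X$ is \emph{matched over} a flat $L$ if the line $wu$ meets $L$ for some $u\in X\setminus L$ with $u\ne w$. Call $L$ \emph{popular} if at least $\eta'n$ points are matched over it, where $\eta'>0$ is a small constant.

Let $Y$ be a uniformly random ordered member of $\cY$, and fix a pair $ab$. Take a uniformly random member of $\cY$ containing $Y\setminus\{y_a,y_b\}$, and let $w,u$ be its other two points in random order. The line $wu$ meets $\spn{Y\setminus\{y_a,y_b\}}$ in a point $z\ne u$, whose pattern has $a$ and $b$ in one class. By \eqref{fresh} and (P), a.a.s.\ this pattern is a perfect matching $P\ni ab$, and $w$ is matched over $L_P(Y)$. There are boundedly many matchings, and $w$ has conditional probabilities $O(1/n)$. So a.a.s.\ $L_P(Y)$ is popular for some $P\ni ab$.

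Apply this to the pairs $\{0,1\}$ and $\{1,2\}$. On a subsequence we obtain fixed matchings $P\ni\{0,1\}$ and $P'\ni\{1,2\}$ such that
\[
L=L_P(Y)\qquad\text{and}\qquad L'=L_{P'}(Y)
\]
are both popular with probability $\Omega(1)$. Condition on this event. Let $Q$ be the cycle of $P\cup P'$ through $0,1,2$, and let $2m$ be its length. Let $Y_0$ be the subtuple of $Y$ indexed by the complement of $Q$.

\medskip
\textbf{Step 2: $(Y_0,L,L')$ takes few values.}
Go through the $m$ pairs $ab$ of $P$ that lie in $Q$. For each, choose independently a uniform point $w$ matched over $L$, together with a partner $u$, and replace $(y_a,y_b)$ by $(w,u)$.

We claim that after each replacement we a.a.s.\ have a generic circuit whose subspace $L_P$ is still $L$. Assume this before the replacement. The point $z$ where $wu$ meets $L$ has coordinates constant on the pairs of $P$. By (P), its pattern is a.a.s.\ exactly $P$. So the new tuple is a circuit by \eqref{swap}, and it is generic by (G2). For each other pair $ce\in P$, the new relation multiplies $v_c$ and $v_e$ by the same nonzero scalar. Hence $L_P$ is unchanged.

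Let $Y^*$ be the final tuple. Given $Y$, it takes each value with probability at most $(\eta'n)^{-m}$. Call an ordered circuit of rank $j$ \emph{small} if its span has at most $K'$ points of $X$. By (G1) we can choose the constant $K'$ so that, with probability at least $0.9$, $Y^*$ is a small circuit with $L_P(Y^*)=L$. By Markov's inequality, with probability at least $0.8$ the pair $(Y_0,L)$ is \emph{fine}, meaning that at least $\frac12(\eta'n)^m$ small circuits extend $Y_0$ and have $L_P=L$.

A given $Y_0$ has at most $K'n^{2m-1}$ extensions to a small circuit. So it lies in $O(n^{m-1})$ fine pairs. The same argument applies to $L'$. Therefore, with probability at least $0.6$, the triple $(Y_0,L,L')$ belongs to a fixed set of size
\[
O\bigl(n^{j+1-2m}\cdot n^{m-1}\cdot n^{m-1}\bigr)=O(n^{j-1}).
\]

\medskip
\textbf{Step 3: the contradiction.}
We now have $\Omega(n^j)$ ordered members of $\cY$ on which $(Y_0,L,L')$ takes $O(n^{j-1})$ values. Discarding small fibres of this map, we keep $\Omega(n^j)$ members, divided into fibres of size $\Omega(n)$. Walking round $Q$ shows that $\spn Y=\spn{Y_0,L,L',y_0}$. Hence each value of $y_0$ appears at most $K^j$ times in a fibre.

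Put $R=4^j$. Let $Y^{(1)}$ be a uniformly random retained member, and let $Y^{(2)},\dots,Y^{(R)}$ be independent uniform members of its fibre. Each $Y^{(s)}$ is generic. For $t\ne s$, the point $y_0^{(t)}$ has conditional probabilities $O(1/n)$ given $Y^{(s)}$. The subspace $W=L+L'$ is common to all $R$ circuits and lies in the span of each. It contains the vectors
\[
z_t=v_0^{(t)}-v_2^{(t)}=\bigl(v_0^{(t)}+v_1^{(t)}\bigr)-\bigl(v_1^{(t)}+v_2^{(t)}\bigr).
\]
Apply (P) with $w=y_0^{(t)}$ and $u=y_2^{(t)}$. A.a.s., for all $s\ne t$, the pattern of $z_t$ with respect to $Y^{(s)}$ has no singleton class. Fix such an outcome.

For $z\in W$ define
\[
f_s(z)=\prod_{a=1}^j(\zeta_0-\zeta_a),
\]
where $\zeta$ denotes coordinates with respect to $Y^{(s)}$. This is a well-defined form of degree $j$ on $W$, and $f_s(z_t)=0$ for $t\ne s$. On the other hand $z_s$ has coordinates $(1,0,-1,0,\dots,0)$, so $f_s(z_s)=2\ne0$. Thus $f_1,\dots,f_R$ are linearly independent. But $\dim W\le j$, so the forms of degree $j$ on $W$ make up a space of dimension at most $\binom{2j-1}{j}<R$. This is a contradiction.
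\end{proof}

\begin{proof}[Proof of Proposition~\ref{lightprop}]
We may assume that some rank occurs. Start from a uniformly random member of $\cY$. Lemma~\ref{glue} raises the rank by $1$ if $j$ is even and by $2$ if $j$ is odd. So we reach a generic circuit of rank $d$, unless $j$ is odd and $d$ is even. In that case $3\le j<d$, so $q$ is odd by admissibility. We then start from the circuit given by Lemma~\ref{parity}, and again reach rank $d$.

Hence rank $d$ occurs. There are $\Omega(n^d)$ circuits of rank $d$ such that any $d$ points lie in $O(1)$ of them. Take one uniformly at random, in random order. Any $d$ of its entries take each value with probability $O(n^{-d})$. Since $n=O(q)$, the tuple is $0$-balanced.
\end{proof}

\section{Near-arcs over prime fields}\label{prime}

\begin{proposition}\label{curve}
Let $q\to\infty$ through primes, and let $X\subseteq\PG(d,q)$ be a near-arc with $n=(1+o(1))q$ points. Then all but $o(q)$ points of $X$ lie on one normal rational curve.
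\end{proposition}

\begin{proof}[Proof for $d=2$]
We work in the dual plane over $\overline{\F}_q$, where $a\in X$ defines the line $a^*=\{y:a\cdot y=0\}$. Let $m(y)$ be the number of these lines through $y$. Since $X$ is a near-arc,
\begin{equation}\label{mult}
\sum_{y:\,m(y)\ge3}m(y)^2=o(q^2).
\end{equation}

\textbf{Step 1: the lemma of tangents.}
Let $y^q$ denote the coordinatewise power. On $a^*$ both $y$ and $y^q$ are orthogonal to $a$, so $y\times y^q=U_a(y)\,a$. Here $U_a$ is a form of degree $q+1$ on $a^*$ with a simple zero at each rational point. Define on $a^*$
\[
f_a(y)=U_a(y)\Big/\prod_{c\in X\setminus\{a\}}(c\cdot y).
\]
It has degree $t=q+2-n=o(q)$. Its order at a rational point $y$ is $2-m(y)$, and it has no other zeros or poles.

Suppose that $y_0=a\times b$ has $m(y_0)=2$. Parametrize $a^*$ by $y=y_0+se$, where $e$ is rational, $a\cdot e=0$ and $b\cdot e=1$. Then $y\times y^q=(s^q-s)(y_0\times e)=(s-s^q)a$ and $b\cdot y=s$. So $f_a(y_0)=1/\prod_{c\ne a,b}(c\cdot y_0)$. Exchanging $a$ and $b$ while keeping $y_0$ reverses the sign in this computation. Therefore
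\begin{equation}\label{sign}
f_a(y_0)=-f_b(y_0).
\end{equation}

\textbf{Step 2: an envelope.}
By \eqref{mult} and a dimension count, there is a nonzero form $D$ over $\F_q$, of degree $o(q)$ and at least $|t|$, with multiplicity at least $2m(y)$ wherever $m(y)\ge3$. Then $g_a=Df_a$ is a form on $a^*$ that vanishes to order at least $m(y)$ at these points.

We construct a form $G$ over $\F_q$, of degree $2(\deg D+t)=o(q)$, that restricts to $g_a^2$ on every $a^*$. Suppose that $G$ is correct on some of the lines, and let $b^*$ be the next one. Consider a point $y\in b^*$ lying on $\ell\ge1$ earlier lines. If $m(y)=2$, then $g_b^2-G$ vanishes at $y$ by \eqref{sign}. If $m(y)\ge3$, then $G$ vanishes to order at least $\ell$ along $\ell$ distinct lines through $y$, so it has multiplicity at least $\ell$ there. Then $g_b^2-G$ vanishes to order at least $\ell$ at $y$. Thus on $b^*$ the form $g_b^2-G$ is divisible by the product of the equations of the earlier lines. Adding a multiple of this product to $G$ makes it correct on $b^*$ too.

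Call $a^*$ \emph{good} if it is not a component of $D$. All but $o(q)$ of the lines are good, and no good line is a component of $G$.

The form $G$ is not a square. Indeed, if $G=G_0^2$, then $g_a=\eps_aG_0$ on each good line, with $\eps_a=\pm1$. By \eqref{sign}, $\eps_a\ne\eps_b$ whenever $a^*$ and $b^*$ meet at a point with $m=2$ and $D\ne0$. This holds for $\binom n2-o(q^2)$ pairs, because $D$ has $o(q)$ zeros on a good line. But at most $n^2/4$ pairs have opposite signs.

Let $Z$ be the reduced curve formed by the components of odd multiplicity in $G$. Its degree $k$ satisfies $1\le k=o(q)$, and $Z$ is stable under the Galois group. As $G$ restricts to a square, every intersection multiplicity of $Z$ with a good line is even.

\medskip
\textbf{Step 3: counting tangencies.}
The intersection numbers of good lines with branches of $Z$ sum to $(1-o(1))kq$. Call a branch \emph{exceptional} if its centre is singular on $Z$, or its centre lies on a second irreducible component of $GD$, or it has $j_2>2$.

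Write $\mu_y$ for the multiplicity of $Z$ at $y$. Since $Z$ is reduced, $\sum_y\mu_y(\mu_y-1)\le k(k-1)$. Together with B\'ezout's theorem and Lemma~\ref{sv}(i), this bounds the number of exceptional branches by $4k^2+k\deg(GD)=o(kq)$. By Lemma~\ref{sv}(i) again, the good lines tangent to exceptional branches contribute $o(kq)$ at those branches.

By parity, a good line through a smooth point of $Z$ is tangent there. So, by \eqref{mult} and Cauchy--Schwarz, the non-tangent intersections contribute at most
\[
\sum_{y\text{ singular}}\mu_y\,m(y)\le2k^2+\Bigl(\sum_{y\text{ singular}}\mu_y^2\Bigr)^{1/2}\Bigl(\sum_{m(y)\ge3}m(y)^2\Bigr)^{1/2}=o(kq).
\]
Every remaining intersection number equals $2$. Hence at least $(\frac12-o(1))kq$ non-exceptional branches have a good tangent $a^*$. Call their centres \emph{marked}.

A marked point lies on just one component of $GD$, and this component has odd order in $G/D^2$. So $f_a^2$, the restriction of $G/D^2$ to $a^*$, has a zero or pole there. Therefore marked points are rational.

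Some irreducible component of $Z$, of degree $k'$ say, has at least $(\frac12-o(1))k'q$ marked points. It is defined over $\F_q$, since otherwise its rational points would lie on a conjugate component and be singular on $Z$. It is not a line, since no good line is a component of $G$. As $k'=o(q)$, Lemma~\ref{sv}(ii) rules out $k'\ge3$. So it is a conic tangent to $(1-o(1))q$ of the lines $a^*$. The corresponding points $a$ lie on the dual conic.
\end{proof}

\begin{proof}[Proof for $d\ge3$]
Choose $b_0,\dots,b_d\in X$ independently and uniformly. They a.a.s.\ form a basis. Let $B$ consist of $d-2$ of them. By Markov's inequality, a.a.s.\ all but $o(n^2)$ pairs complete $B$ to a clean tuple. Projection from $\spn B$ is injective on the $n-o(n)$ points that lie in such a pair, and their image is a planar near-arc. By the planar case there is an irreducible conic, depending only on $B$, that contains the images of all but $o(n)$ points of $X$. It a.a.s.\ contains the images of the other three points $b_l$.

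Fix a basis for which this holds for every $B$, and use it as a coordinate system. For $2\le i\le d$, project from $\{b_l:l\ne0,1,i\}$. The resulting conic passes through the three coordinate points, so it has the form $\lambda_ix_1x_i+\lambda_i'x_0x_i+\lambda_i''x_0x_1=0$ with nonzero coefficients.

Every hyperplane contains $o(n)$ points of $X$. Hence all but $o(n)$ points of $X$ have nonzero coordinates and satisfy
\[
1/x_i=\ell_i(1/x_0,1/x_1)\qquad(0\le i\le d),
\]
for fixed nonzero linear forms $\ell_i$. No two $\ell_i$ are proportional, since otherwise these points would lie in a hyperplane. The products $\prod_{l\ne i}\ell_l$ therefore form a basis of the binary forms of degree $d$. They parametrize a normal rational curve containing all these points.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\gamma\le1$. If the theorem fails, there is a sequence of counterexamples $X$ with $q\to\infty$, $C\to\infty$ and $\delta\to0$. We may assume that all of them satisfy the same one of (a), (b) and (c).

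Suppose that a subsequence carries a $\gamma$-balanced tuple. Let $\nu(e)$ be the probability that its entries form the set $e$. By (B3), $c\,\nu(e)n^{d+1}/q\le1$ for a small constant $c>0$. Put each $e$ into $\cS$ independently with this probability. The expected size of $\cS$ is $cn^{d+1}/q$. By (B1) and (B2), the expected degree of a point is $O(n^d/q)$, and that of a $j$-set is $O(n^{d+1-j}q^{-1+\gamma})$ for $2\le j\le d$. These upper bounds are all $\Omega(q^\gamma)$. So the Chernoff bound and a union bound give the required family with a bounded constant, a contradiction.

Hence no subsequence carries a $\gamma$-balanced tuple. Then \eqref{nondeg} holds, and $h$ is tight by Proposition~\ref{heavyprop}. So $n=O(q)$, which excludes (a). Under (b) or (c), $q$ is admissible, and by Proposition~\ref{lightprop} a subsequence is a near-arc. Lemma~\ref{pencil} gives $n\le(1+o(1))q$, which excludes (b). Under (c) we now have $n=(1+o(1))q$, and Proposition~\ref{curve} gives a contradiction.
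\end{proof}

\section{Proofs of Theorems~\ref{random} and~\ref{count}}\label{apps}

\subsection{Containers and asymptotics}

\begin{lemma}\label{cover}
Fix $\eps>0$ and let $q$ be large and admissible. There is a family of $\exp(O(q^{1/d}\log^2q))$ sets, each of size less than $(1+\eps)q$, such that every general position set lies in one of them. If $q$ is prime, we may also require that each member has fewer than $(1-\delta)q$ points or has at most $\eps q$ points off some normal rational curve. Here $\delta=\delta(d,\eps)>0$.
\end{lemma}
\begin{proof}
Start from the single set $\F_q^d$. While a member $X$ satisfies (b) or (c), apply Theorem~\ref{main} with $\gamma=1/d$. The family $\cS$ satisfies the hypothesis of Lemma~\ref{container} with $\tau=q^{1/d}/n$ and $c=C^2$. Replace $X$ by the resulting $\exp(O(q^{1/d}\log q))$ sets. Each is smaller than $X$ by a constant factor, so the process ends after $O(\log q)$ rounds.
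\end{proof}

\begin{proof}[Proof of Theorems~\ref{random}(i) and~\ref{count}]
Both lower bounds come from the moment curve. Fix $\eps>0$. Each set in Lemma~\ref{cover} contains more than $(1+2\eps)pq$ points of $\Sp$ with probability $\exp(-\Omega(pq))$. A union bound gives Theorem~\ref{random}(i). Similarly,
\[
N(q,d,k)\le e^{o(k)}\binom{(1+\eps)q}{k}\le e^{o(k)}\Bigl(\frac{1+\eps}{1+2\eps}\Bigr)^k\binom{(1+2\eps)q}{k}\le\binom{(1+2\eps)q}{k}.\qedhere
\]
\end{proof}

\subsection{The exact result}

\begin{lemma}\label{offpoint}
Let $q$ be odd, let $\Gamma$ be a normal rational curve, and let $z\notin\Gamma$. At least $q^{d-1}/d!-O(q^{d-2})$ of the $d$-sets $E\subseteq\Gamma$ form a circuit with $z$. Each $(d-1)$-set lies in at most one of them.
\end{lemma}
\begin{proof}
Take $\Gamma=\{(1:t:\dots:t^d)\}\cup\{(0:\dots:0:1)\}$. The points with distinct parameters $t_1,\dots,t_d$ span a hyperplane through $z$ exactly when
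\[
g(t_1,\dots,t_d)=\sum_{k=0}^d(-1)^kz_{d-k}\,e_k(t_1,\dots,t_d)=0,
\]
where $e_k$ is the elementary symmetric polynomial. The polynomial $g$ is symmetric, nonconstant and affine in each variable. It is not divisible by $t_i-t_d$, since it would then be antisymmetric in these two variables as well. So all but $O(q^{d-2})$ choices of $(t_1,\dots,t_{d-1})$ extend to a zero of $g$ with distinct entries.

If the resulting set $E$ does not form a circuit with $z$, then some $s$-subset of $E$ does, where $2\le s\le d-1$. Two distinct $s$-subsets of $\Gamma$ forming circuits with $z$ have a dependent union, which has at least $d+2$ points. So they share at most $2s-d-2\le s-3$ points. Hence there are $O(q^{s-2})$ such subsets, and they lie in $O(q^{d-2})$ sets $E$.

Finally, if $E\cup\{z\}$ is a circuit, then $z$ and any $d-1$ points of $E$ span a hyperplane, which meets $\Gamma$ exactly in $E$.
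\end{proof}

\begin{lemma}\label{exact}
There is $\eps=\eps(d)>0$ with the following property. Let $q$ be odd and let $m=pq\ge q^{1/d}\log^2q$. Then a.a.s.\ $|I|<|\Sp\cap\Gamma|$ for every normal rational curve $\Gamma$ and every general position set $I\subseteq\Sp$ with $1\le|I\setminus\Gamma|\le\eps m$.
\end{lemma}
\begin{proof}
Put $\lambda=m^d/q\ge\log^{2d}q$. Suppose that $I$ and $\Gamma$ violate the conclusion, and put $r=|I\setminus\Gamma|$. Then $T=(\Sp\cap\Gamma)\setminus I$ has at most $r$ points. Choose $Z\subseteq I\setminus\Gamma$ of size $r'=\min\{r,\lceil m/\lambda\rceil\}$. Let $\cH$ consist of the $d$-subsets of $(\Gamma\cap\F_q^d)\setminus T$ that form a circuit with some point of $Z$. Then $T\subseteq\Sp$, while $\Sp$ contains no edge of $\cH$.

We bound the probability of this for fixed $\Gamma$, $T$ and $Z$, with $Z$ in general position. Take $\eps\le1/(4\,d!)$. By Lemma~\ref{offpoint}, deleting $T$ and the points at infinity leaves at least $q^{d-1}/(2\,d!)$ edges for each $z\in Z$. Each edge arises from at most $d$ points of $Z$. Hence
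\[
|\cH|=\Omega(r'q^{d-1}),\qquad\Delta_t(\cH)\le r'(q+1)^{d-1-t}\quad(1\le t\le d-1).
\]
In Lemma~\ref{janson} we therefore have $\mu=\Omega(r'\lambda)$ and
\[
\bar\Delta=O\Bigl(\mu\Bigl(1+\sum_{t=1}^{d-1}r'\lambda/m^t\Bigr)\Bigr)=O\bigl(\mu(1+r'\lambda/m)\bigr).
\]
So $\Sp$ contains no edge with probability at most $e^{-cM}$, where $c=c(d)>0$ and
\[
M=\min\{r'\lambda,m\}=\min\{r\lambda,m\}\ge\log^2q.
\]
This event is independent of the event $T\subseteq\Sp$.

The sum of $p^{|T|}$ over all choices of $T$ is at most $(2em/r)^r$. Its logarithm is $o(r\lambda)$, and it is at most $cm/3$ if $\eps$ is small. So this sum is at most $e^{cM/3}$. There are $q^{O(r')}=e^{o(M)}$ choices of $\Gamma$ and $Z$. Summing over $r\le q$, the failure probability is at most $q\exp(-\frac c2\log^2q)=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{random}(ii)]
Take $\eps$ from Lemma~\ref{exact}, apply Lemma~\ref{cover} with $\eps/2$, and let $C$ be large. By the Chernoff bound and a union bound, the following hold a.a.s.
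\begin{itemize}
\item Every container with fewer than $(1-\delta)q$ points has at most $(1-\delta/2)pq$ points of $\Sp$.
\item Every other container has at most $\eps pq$ points of $\Sp$ off its normal rational curve.
\item The moment curve has more than $(1-\delta/2)pq$ points of $\Sp$.
\end{itemize}
So a largest general position set $I\subseteq\Sp$ has $|I\setminus\Gamma|\le\eps pq$ for some $\Gamma$. As $|I|\ge|\Sp\cap\Gamma|$, Lemma~\ref{exact} forces $I\subseteq\Gamma$.

It remains to estimate $\max_\Gamma|\Sp\cap\Gamma|$. Put $\kappa=d^2+2d-3$ and $\sigma^2=p(1-p)q$. For a constant $\beta>0$ let $t=\beta\sigma\sqrt{2\kappa\log q}$, so that $t=\omega(\sigma)$ and $t=o(\sigma^2)$. The variable $|\Sp\cap\Gamma|$ is binomial with $N=q+O(1)$ trials. By the standard moderate deviation estimate, the events
\[
|\Sp\cap\Gamma|\ge pq+t\qquad\text{and}\qquad A_\Gamma=\{pq+t\le|\Sp\cap\Gamma|\le pq+2t\}
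\]
both have probability $q^{-\beta^2\kappa+o(1)}$. There are $(1+o(1))q^\kappa$ curves, so a union bound settles the case $\beta>1$.

Let $\beta<1$. Condition on the status of $\ell\le d+2$ points of $\Gamma$, of which $\ell'$ are in $\Sp$. This multiplies $\Pr[|\Sp\cap\Gamma|=k]$ by
\[
\frac{(k)_{\ell'}\,(N-k)_{\ell-\ell'}}{(N)_\ell\;p^{\ell'}(1-p)^{\ell-\ell'}}=1+o(1),
\]
uniformly for $pq+t\le k\le pq+2t$, where $(x)_\ell$ is the falling factorial. Distinct curves share at most $d+2$ points, so $\Pr[A_\Gamma\cap A_{\Gamma'}]=(1+o(1))\Pr[A_\Gamma]\Pr[A_{\Gamma'}]$. The expected number of events $A_\Gamma$ that hold tends to infinity. By Chebyshev's inequality, a.a.s.\ one of them holds.
\end{proof}

\section{Concluding remarks}\label{remarks}

\begin{itemize}[itemsep=4pt]
\item Proposition~\ref{lightprop} is false when $q$ and $d\ge4$ are both even. Take $X=\{(t,t^2,t^4,\dots,t^{2^{d-1}}):t\in\F_q\}$. By the Moore determinant, up to $d+1$ of its points are affinely dependent exactly when their parameters are affinely dependent over $\F_2$. So the plane through any three points contains a fourth, and $X$ is not a near-arc. Yet every coplanar $(d+1)$-set contains one of the $O(q^{s-1})$ circuits of some even size $s\le d$, which rules out a $0$-balanced tuple. This set has only $q$ points. We do not know whether a similar set can have $(1+\eps)q$ points.

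\item In that case Lemma~\ref{glue} still reaches rank $d-1$. Thus, by the argument of Section~\ref{proofmain}, a set of $n\ge(1+\eps)q$ points either satisfies the conclusion of Theorem~\ref{main}, or has $n=O(q)$ and carries $\Omega(n^{d-1})$ circuits of size $d$ with any $d-1$ points in $O(1)$ of them. Lemma~\ref{container} applies to this $d$-graph with $\tau=q^{1/(d-1)}/n$. So Theorems~\ref{random}(i) and~\ref{count} hold for these $q$ under the assumptions $pq=\omega(q^{1/(d-1)}\log^2q)$ and $k=\omega(q^{1/(d-1)}\log^2q)$ respectively.

\item Primality cannot simply be dropped from Theorem~\ref{main}(c). For odd square $q$ there are plane arcs of size $q-\sqrt q+1$ that lie on no conic (see~\cite{BaL}). A point off a conic lies on at least $(q-1)/2$ of its secants, so such an arc has $(\frac12-o(1))q$ points off every conic. It contains no collinear triple.

\item Both conclusions of Theorem~\ref{random} fail when $q^{-d+1/d}\le p=o(q^{-1+1/d})$. There the deletion method gives a general position subset of any prescribed size $o(q^{1/d})$ (see~\cite{BL}), while every normal rational curve contains $O(pq+\log q)$ points of $\Sp$. It would be interesting to find the exact density at which normal rational curves become optimal.
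\end{itemize}

\end{document}
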